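\documentclass[12pt,twoside]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\Free}{\mathrm{F}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HK}{\mathbf{HK}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\oo}{\mathbf{o}}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{The universal dynamics monoid of a directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
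The local functions of an update system on a directed graph $\Gamma$ generate its dynamics monoid. Collina and D'Andrea realized Kiselman's semigroup $\K_n$ as a dynamics monoid on the complete acyclic graph, and conjectured that the Hecke-Kiselman relations generate all relations common to the update systems on any given acyclic graph.

We prove this conjecture, and determine the universal relations for every finite directed graph, cycles and loops included. Two schedules induce the same evolution in all update systems exactly when they contain the same walks of $\Gamma$ as subsequences. If $\Gamma$ is acyclic with $n$ vertices, we realize its Hecke-Kiselman monoid with $O(n2^{n/2})$ states per vertex, and show that $\K_n$ requires $\Omega(2^{n/2}/n)$. We also show that this monoid has a faithful representation by $n\times n$ integer matrices, and that this can fail in the presence of cycles.
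\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper, we find all relations that a directed graph forces on the Sequential Dynamical Systems it supports, and we estimate how many states a system needs in order to satisfy no others.

Let $\Gamma$ be an oriented graph, that is, a directed graph with no loops and no pairs of opposite arrows. Its \emph{Hecke-Kiselman monoid} $\HK_\Gamma$, defined by Ganyushkin and Mazorchuk \cite{GM}, has one idempotent generator $a_i$ for each vertex, and relations
\begin{itemize}
\item $a_ia_j=a_ja_i$, when no arrow joins $i$ and $j$;
\item $a_ia_ja_i=a_ja_ia_j=a_ia_j$, when $i\to j$.
\end{itemize}
The graph $\Gamma_n$ on $\{1,\dots,n\}$, with an arrow $i\to j$ for each $i<j$, gives Kiselman's semigroup $\K_n$. Kudryavtseva and Mazorchuk \cite{KM} found canonical words for the elements of $\K_n$. For arbitrary oriented graphs, the word problem was solved by M\k{e}cel and Okni\'nski \cite{MO} through Gr\"obner bases, and by Aragona and D'Andrea \cite{AD} through normal forms.

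A Sequential Dynamical System \cite{MR} places a state on each vertex of a graph, and recomputes these states one at a time from the neighbouring ones. Collina and D'Andrea \cite{CD} observed that, on an acyclic graph $\Gamma$, the monoid generated by such updates is a quotient of $\HK_\Gamma$. Their main theorem provides a system on $\Gamma_n$ for which it is all of $\K_n$. They conjectured \cite[Conjecture 1]{CD} that the \emph{universal dynamics monoid} $D(\Gamma)$, defined by the relations that hold in all systems on $\Gamma$, is $\HK_\Gamma$ for every acyclic $\Gamma$, and reported a computer verification up to four vertices. The faithful matrix representations found by Forsberg \cite{For}, for graphs of type $A$ and for certain graphs glued along sources and sinks, can be read as further instances. To our knowledge, the general conjecture has remained open. We prove it, and remove the acyclicity assumption.

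\begin{thmA}
Let $\Gamma$ be a finite directed graph. Two words induce the same evolution in every update system on $\Gamma$ if and only if they contain the same walks of $\Gamma$ as subsequences, and $D(\Gamma)$ is presented by the relations \eqref{R1}--\eqref{R4} below. In particular, $D(\Gamma)\simeq\HK_\Gamma$ for every oriented graph. If $\Gamma$ is acyclic, then $\HK_\Gamma$ is the dynamics monoid of a single update system on $\Gamma$.
\end{thmA}

The system of \cite{CD} distinguishes the elements of $\K_n$ by their effect on one system state, so one of its vertices has at least $|\K_n|^{1/n}$ states. By results of D'Andrea and Stella \cite{DS1,DS2}, this number is doubly exponential in $n$. Far fewer states are enough. For $\Gamma$ acyclic, let $q(\Gamma)$ be the least $q$ such that $\HK_\Gamma$ is the dynamics monoid of an update system on $\Gamma$ with at most $q$ states on each vertex.

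\begin{thmB}
There are absolute constants $c,C>0$ such that, for every acyclic graph $\Gamma$ with $n\geq1$ vertices,
\[
c\,n^{-3}\log_2|\HK_\Gamma|\;\leq\; q(\Gamma)\;\leq\; C\,n\log_2|\HK_\Gamma|.
\]
Moreover, $q(\Gamma)\leq Cn2^{n/2}$ for all such graphs, whereas $q(\Gamma_n)\geq c\,2^{n/2}/n$. In particular, $q(\Gamma_n)^{1/n}$ tends to $\sqrt2$.
\end{thmB}

The upper bound comes from linear update systems, which also answer a question of Forsberg \cite[Section 1, question (2)]{For}: does $\HK_\Gamma$ have a faithful representation by $n\times n$ integer matrices? This was known for $\K_n$ \cite{KM} and for the families treated in \cite{GM,For}. We show that the answer is positive for all acyclic graphs, and negative for an oriented graph on four vertices.

Section \ref{SDS} introduces update systems and the relations they satisfy, and Section \ref{combo} deals with walks and normal words. In Section \ref{universal} we construct the walk system and deduce Theorem A from a combinatorial statement, whose proof takes up Section \ref{proof}. Linear systems are studied in Section \ref{linear}, and Theorem B is proved in Section \ref{states}.

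\section{Sequential dynamical systems}\label{SDS}
Throughout, $\Gamma=(V,E)$ is a directed graph with $n\geq 1$ vertices and $E\subseteq V\times V$. We write $i\to j$ when $(i,j)\in E$; loops and opposite arrows are permitted. Two vertices are \emph{adjacent} if there is an arrow between them in at least one direction. We denote by $\Free(V)$ the free monoid on $V$.

Following \cite{CD}, an \emph{update system} $\Sy$ on $\Gamma$ assigns to each vertex $i$
\begin{enumerate}
\item a non-empty finite set $S_i$ of \emph{states};
\item a \emph{vertex function} $f_i\colon\prod_{j:\,i\to j}S_j\to S_i$.
\end{enumerate}
Elements $\s=(s_i)$ of $S=\prod_{i\in V}S_i$ are \emph{system states}. The \emph{local function} $\FF_i\colon S\to S$ replaces $s_i$ with $f_i((s_j)_{j:\,i\to j})$ and keeps the other coordinates. A word $w=w_1\cdots w_\ell\in\Free(V)$ induces the \emph{evolution}
\[
\FF_w=\FF_{w_1}\circ\dots\circ\FF_{w_\ell},
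\]
so that its rightmost letter acts first. The evolutions form the \emph{dynamics monoid} $D(\Sy)$. The \emph{universal dynamics monoid} $D(\Gamma)$ is the quotient of $\Free(V)$ in which $u$ and $v$ are identified when $\FF_u=\FF_v$ in every update system on $\Gamma$.

\begin{defi}
The monoid $\M_\Gamma$ has generators $a_i$, $i\in V$, and the following relations, in which $i\neq j$:
\begin{align}
a_ia_j&=a_ja_i &&\text{if } i\nrightarrow j\text{ and } j\nrightarrow i;\label{R1}\\
a_i^2&=a_i &&\text{if } i\nrightarrow i;\label{R2}\\
a_ia_ja_i&=a_ia_j &&\text{if } i\nrightarrow i\text{ and } j\nrightarrow i;\label{R3}\\
a_ia_ja_i&=a_ja_i &&\text{if } i\nrightarrow i\text{ and } i\nrightarrow j.\label{R4}
\end{align}
We write $u\equiv v$ if the words $u,v\in\Free(V)$ have the same image in $\M_\Gamma$ under $i\mapsto a_i$.
\end{defi}

\begin{oss}\label{O:oriented}
If $\Gamma$ is oriented, then $\M_\Gamma=\HK_\Gamma$. Indeed, for non-adjacent vertices \eqref{R3} and \eqref{R4} follow from \eqref{R1} and \eqref{R2}, while an arrow $i\to j$ contributes precisely $a_ia_ja_i=a_ia_j$ and $a_ja_ia_j=a_ia_j$. Note that a pair of opposite arrows contributes no relation to $\M_\Gamma$, whereas in \cite{GM,For} it stands for a braid relation.
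\end{oss}

The acyclic case of the next statement is in \cite[Section 2]{CD}.

\begin{prop}\label{P:relations}
If $u\equiv v$, then $\FF_u=\FF_v$ in every update system on $\Gamma$. This remains true if infinite sets of states are allowed.
\end{prop}
\begin{proof}
We check the defining relations. In \eqref{R1}, the two local functions write different coordinates, and neither reads the coordinate written by the other. In the remaining relations $i\nrightarrow i$, so $\FF_i$ takes the same value on any two system states that agree outside $i$. Since $\s$ and $\FF_i\s$ agree outside $i$, we get \eqref{R2}. If $j\nrightarrow i$, then $\FF_j\s$ and $\FF_j\FF_i\s$ still agree outside $i$, which gives \eqref{R3}. If $i\nrightarrow j$, then neither $\FF_i$ nor $\FF_j$ changes the arguments of $f_i$. The last update in $\FF_i\FF_j\FF_i$ thus writes on vertex $i$ the value which is already there, and \eqref{R4} follows.
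\end{proof}

We call $\Sy$ \emph{faithful} if the resulting epimorphism $\M_\Gamma\to D(\Sy)$ is an isomorphism.

\section{Combinatorial definitions}\label{combo}
A \emph{subword} of $w$ is a block of consecutive letters, and a \emph{quasi-subword} is any subsequence; we write $v\leq w$ if $v$ is a quasi-subword of $w$. The \emph{head} of a non-empty word is its first letter, and $|w|$ is the number of letters of $w$.

\begin{defi}
A \emph{walk} is a word $i_0i_1\cdots i_m$, $m\geq0$, such that $i_0\to i_1\to\dots\to i_m$. For $w\in\Free(V)$, set
\[
W(w)=\{P : P\text{ is a walk and }P\leq w\}.
\]
We denote by $W_i(w)$ the set of walks in $W(w)$ with head $i$, and by $W_{ik}(w)$ the set of those which, in addition, end with $k$.
\end{defi}

\begin{ex}
On $\Gamma_3$ one has
\[
W(2132)=\{1,2,3,12,13,23\},\qquad W(2312)=\{1,2,3,12,23\}.
\]
\end{ex}

Comparing words through their quasi-subwords goes back to Simon \cite{Sim}. His congruences, which retain all quasi-subwords up to a given length, were used in \cite{AVZ} to describe the semigroup identities of $\K_n$. Here the graph selects the quasi-subwords to be retained.

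\begin{lem}\label{L:recursion}
Let $w\in\Free(V)$ and $i\in V$. Then $W_k(iw)=W_k(w)$ for $k\neq i$, and
\[
W_i(iw)=\{i\}\cup\bigcup_{j:\,i\to j}\{iP : P\in W_j(w)\}.
\]
\end{lem}
\begin{proof}
Let $P$ be any word. For $k\neq i$, one has $kP\leq iw$ if and only if $kP\leq w$. Moreover, $iP\leq iw$ if and only if $P\leq w$.
\end{proof}

The next definition and lemma adapt to arbitrary directed graphs the normal forms and cancellations of \cite[Section 2]{AD}, which originate in \cite{KM}.

\begin{defi}
A word is \emph{normal} if, for each of its subwords $iui$ with $i\in V$ not occurring in $u$, the following hold:
\begin{itemize}
\item[(N1)] some letter $j$ of $iu$ satisfies $j\to i$;
\item[(N2)] some letter $j$ of $ui$ satisfies $i\to j$.
\end{itemize}
\end{defi}

\begin{lem}\label{L:normal}
For every word $w$ there is a normal word $w'\equiv w$.
\end{lem}
\begin{proof}
Suppose that $iui$ violates (N1); in particular, $i\nrightarrow i$. We claim that $iui\equiv iu$. For empty $u$ this is \eqref{R2}. For $u=ju'$, relation \eqref{R3} and induction on $|u|$ give
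\[
iju'i\equiv ijiu'i\equiv ijiu'\equiv iju'.
\]
If $iui$ violates (N2), the mirror argument with \eqref{R4} gives $iui\equiv ui$. Hence any shortest word equivalent to $w$ is normal.
\end{proof}

\section{An update system with universal dynamics}\label{universal}
Lemma \ref{L:recursion} computes $W_i(iw)$ from the sets $W_j(w)$ with $i\to j$, so it may be used as a vertex function.

\begin{defi}
Let $d\geq1$. The \emph{walk system} $\Wa_\Gamma^d$ is the following update system on $\Gamma$.
\begin{enumerate}
\item A state on vertex $i$ is a set of walks with head $i$ and at most $d$ letters.
\item The vertex function is
\[
f_i\big((s_j)_{j:\,i\to j}\big)=\{i\}\cup\bigcup_{j:\,i\to j}\{iP : P\in s_j,\ |P|<d\}.
\]
\end{enumerate}
\end{defi}

Let $\oo=(\emptyset,\dots,\emptyset)$. Lemma \ref{L:recursion} and induction on $|w|$ show that, in $\Wa_\Gamma^d$,
\begin{equation}\label{E:orbit}
(\FF_w\oo)_i=\{P\in W_i(w) : |P|\leq d\}.
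\end{equation}
The following statement will be proved in the next section.

\begin{prop}\label{P:key}
If $u,v$ are normal words and $W(u)=W(v)$, then $u$ can be turned into $v$ by repeatedly exchanging two consecutive letters that are distinct and non-adjacent in $\Gamma$.
\end{prop}

We can now prove Theorem A.

\begin{teo}\label{T:main}
Let $\Gamma$ be a finite directed graph. For $u,v\in\Free(V)$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $u\equiv v$;
\item[$(ii)$] $\FF_u=\FF_v$ in every update system on $\Gamma$;
\item[$(iii)$] $W(u)=W(v)$.
\end{itemize}
Thus $D(\Gamma)\simeq\M_\Gamma$, and $D(\Gamma)\simeq\HK_\Gamma$ when $\Gamma$ is oriented. If $\Gamma$ is acyclic, then $D(\Wa_\Gamma^n)\simeq\HK_\Gamma$.
\end{teo}
\begin{proof}
Proposition \ref{P:relations} says that $(i)$ implies $(ii)$. To see that $(ii)$ implies $(iii)$, use \eqref{E:orbit} with $d>|u|,|v|$.

Assume $(iii)$, and choose normal words $u'\equiv u$, $v'\equiv v$ by Lemma \ref{L:normal}. As $(i)$ implies $(iii)$, we have $W(u')=W(u)=W(v)=W(v')$. Proposition \ref{P:key} and \eqref{R1} give $u'\equiv v'$, which proves $(i)$.

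The statement on oriented graphs follows from Remark \ref{O:oriented}. If $\Gamma$ is acyclic, no walk has more than $n$ letters. By \eqref{E:orbit}, the state $\FF_w\oo$ of $\Wa_\Gamma^n$ then determines $W(w)$, hence the image of $w$ in $\HK_\Gamma$.
\end{proof}

\begin{oss}
Acyclicity is necessary for the existence of a faithful update system. If the word $z$ lists the vertices of a directed cycle in order, then $z^m$ is the longest element of $W(z^m)$ for every $m\geq1$. So $\M_\Gamma$ is infinite, while every $D(\Sy)$ is finite. Theorem \ref{T:main} does show that $\M_\Gamma$ is always residually finite.
\end{oss}

\section{Proof of Proposition \ref{P:key}}\label{proof}
We label each position of a normal word with a set of walks, which records the computation leading to that update. Condition (N2) ensures that no label is repeated, and (N1) that every label can be read off the final result. The underlying idea, to identify an assignment with the formal expression it computes once redundant and useless assignments are removed, is classical for straight-line programs \cite{AU}.

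Let $w=w_1\cdots w_\ell$. The \emph{history} of the position $p$ is
\[
H_p=W_{w_p}(w_p\cdots w_\ell).
\]
It is non-empty and all of its elements have head $w_p$, so it determines the letter $w_p$. For a set of walks $H$ and $j\in V$, put
\[
\delta_jH=\{P : P\text{ has head }j,\text{ and }iP\in H\text{ for some }i\in V\}.
\]
By the first part of Lemma \ref{L:recursion}, for $0\leq p\leq\ell$ the set $W_j(w_{p+1}\cdots w_\ell)$ is the history of the first occurrence of $j$ after $p$, and is empty if there is no such occurrence. The second part then shows that, whenever $w_p\to j$,
\begin{equation}\label{E:delta}
\delta_jH_p=
\begin{cases}
H_r&\text{if $r$ is the first position after $p$ with $w_r=j$,}\\
\emptyset&\text{if $j$ does not occur after $p$.}
\end{cases}
\end{equation}
If $w_p\nrightarrow j$, then $\delta_jH_p=\emptyset$.

\begin{ex}
For the word $w=2132$ on $\Gamma_3$,
\[
H_1=\{2,23\},\quad H_2=\{1,12,13\},\quad H_3=\{3\},\quad H_4=\{2\}.
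\]
The first three are $W_2(w)$, $W_1(w)$, $W_3(w)$, and the last is recovered as $\delta_2H_2$.
\end{ex}

\begin{lem}\label{L:order}
Let $w$ be normal, and let $p,p'$ be positions in $w$.
\begin{itemize}
\item[$(i)$] If $w_p=w_{p'}$, then $p<p'$ if and only if $H_{p'}\subsetneq H_p$.
\item[$(ii)$] If $w_p\to w_{p'}$, then $p<p'$ if and only if $H_{p'}\subseteq\delta_{w_{p'}}H_p$.
\end{itemize}
In particular, distinct positions have distinct histories.
\end{lem}
\begin{proof}
$(i)$ It suffices to show that $p<p'$ implies $H_{p'}\subsetneq H_p$, as the converse follows by exchanging $p$ and $p'$. The weak inclusion is clear from the definition. We prove that it is strict by descending induction on $p$. Because of the weak inclusion, we may take $p'$ to be the first occurrence of $i=w_p$ after $p$.

By (N2), there is a vertex $j$ with $i\to j$ whose first occurrence $r$ after $p$ satisfies $r\leq p'$. By \eqref{E:delta}, $\delta_jH_p=H_r\neq\emptyset$, whereas $\delta_jH_{p'}$ is either empty or equal to $H_{r'}$ for an occurrence $r'>p'\geq r$ of $j$. In the latter case $H_{r'}\neq H_r$ by the inductive hypothesis, since $r>p$. In both cases $\delta_jH_p\neq\delta_jH_{p'}$, hence $H_p\neq H_{p'}$.

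$(ii)$ Put $j=w_{p'}$. If $p<p'$, then $\delta_jH_p=H_r$ for an occurrence $r\leq p'$ of $j$, and $H_{p'}\subseteq H_r$. If $p\geq p'$, then $\delta_jH_p$ is either empty or equal to $H_r$ for an occurrence $r>p'$ of $j$. By $(i)$, it is a proper subset of $H_{p'}$.

The last claim follows from $(i)$, since $H_p$ determines $w_p$.
\end{proof}

\begin{lem}\label{L:closure}
Let $w$ be normal. The histories of the positions of $w$ are exactly the non-empty sets of the form
\[
\delta_{j_m}\cdots\delta_{j_1}W_i(w),\qquad m\geq0,\quad i,j_1,\dots,j_m\in V.
\]
\end{lem}
\begin{proof}
A non-empty $W_i(w)$ is the history of the first occurrence of $i$, and each $\delta_j$ maps a history either to a history or to the empty set. Hence all sets in the statement are histories.

Conversely, we show by induction on $p'$ that $H_{p'}$ has the stated form. Let $i=w_{p'}$. If $p'$ is the first occurrence of $i$, then $H_{p'}=W_i(w)$. Otherwise, let $p$ be the last occurrence of $i$ before $p'$. By (N1), there is a position $r$ with $p\leq r<p'$ and $w_r\to i$. The first occurrence of $i$ after $r$ is $p'$, so $H_{p'}=\delta_iH_r$ by \eqref{E:delta}, and the inductive hypothesis applies to $r$.
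\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
As $W(u)=W(v)$, Lemma \ref{L:closure} shows that $u$ and $v$ have the same set of histories. By Lemma \ref{L:order}, each of these belongs to exactly one position of $u$ and exactly one position of $v$. We obtain a bijection $\beta$ from the positions of $u$ to those of $v$ which preserves histories, and therefore letters.

If two positions carry equal or adjacent letters, Lemma \ref{L:order} expresses their relative order in terms of their histories alone, so $\beta$ preserves this order. Every pair of positions whose order is reversed by $\beta$ thus carries distinct non-adjacent letters.

Now attach the number $\beta(p)$ to the $p$th letter of $u$, and sort these numbers by exchanging consecutive ones that are in decreasing order. Only pairs reversed by $\beta$ are ever exchanged, and the final word is $v$.
\end{proof}

\section{Linear update systems}\label{linear}
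Let $R$ be a commutative ring, and choose a \emph{weight} $\xi_{ij}\in R$ for each arrow $i\to j$. Set
\[
S_i=R,\qquad f_i\big((s_j)_{j:\,i\to j}\big)=\sum_{j:\,i\to j}\xi_{ij}s_j.
\]
The evolution induced by $w$ is then an $n\times n$ matrix $\rho_\xi(w)$ acting on column vectors, and $\rho_\xi$ is a representation of $\M_\Gamma$ by Proposition \ref{P:relations}. Let $X$ be the matrix with entries $\xi_{ij}$, and zeros where there is no arrow. If $\Pi_i$ is the diagonal matrix unit in position $i$, then
\[
\rho_\xi(i)=I-\Pi_i(I-X).
\]
These representations are not new: $I-X$ intertwines them with those of \cite[Section 3]{For}, which extend constructions from \cite{KM,GM}. What we add is a closed formula, from which faithfulness can be read off. A representation is called \emph{faithful} if it is injective on the monoid.

For a walk $P=i_0\cdots i_m$, let $\xi^P=\xi_{i_0i_1}\cdots\xi_{i_{m-1}i_m}$, with $\xi^P=1$ if $m=0$. Let $G(w)$ be the matrix with entries
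\[
G(w)_{ik}=\sum_{P\in W_{ik}(w)}\xi^P.
\]

\begin{lem}\label{L:formula}
For every word $w$, one has $\rho_\xi(w)=I-G(w)(I-X)$.
\end{lem}
\begin{proof}
This is clear for the empty word. By Lemma \ref{L:recursion}, $G(iw)$ is obtained from $G(w)$ by replacing its $i$th row with that of $I+XG(w)$; in other words, $G(iw)=\Pi_i+\rho_\xi(i)G(w)$. If the formula holds for $w$, then
\[
\rho_\xi(iw)=I-\Pi_i(I-X)-\rho_\xi(i)G(w)(I-X)=I-G(iw)(I-X).\qedhere
\]
\end{proof}

We say that $\Gamma$ has \emph{disjoint cycles} if every vertex lies on at most one simple directed cycle, loops being counted as cycles. Acyclic graphs have this property.

\begin{lem}\label{L:monomials}
If $\Gamma$ has disjoint cycles and the $\xi_{ij}$ are independent indeterminates, then distinct walks $P,Q$ with the same head have distinct monomials $\xi^P,\xi^Q$.
\end{lem}
\begin{proof}
Suppose that $P\neq Q$ traverse each arrow the same number of times. After removing their common initial arrows, we may assume that $P$ begins with $i\to j$ and $Q$ with $i\to j'$, where $j\neq j'$. As $P$ must traverse $i\to j'$ later, it returns to $i$, so the arrow $i\to j$ lies on a simple directed cycle. So does $i\to j'$, by symmetry. This gives two different cycles through $i$.
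\end{proof}

\begin{lem}\label{L:rank}
Let $i_1,\dots,i_m$ be distinct vertices with $i_s\nrightarrow i_t$ whenever $s\geq t$. Then $e=a_{i_1}\cdots a_{i_m}$ is idempotent, and has rank at most $d-m$ in every faithful $d$-dimensional representation of $\M_\Gamma$ over a field.
\end{lem}
\begin{proof}
Put $e_t=a_{i_1}\cdots a_{i_t}$ and $e_0=1$. Every walk in the letters $i_1,\dots,i_t$ is a quasi-subword of $i_1\cdots i_t$. Theorem \ref{T:main} therefore gives
\[
e_t^2=e_{t-1}e_t=e_te_{t-1}=e_t\neq e_{t-1},\qquad 1\leq t\leq m.
\]
In a faithful representation $\rho$, the matrix $\rho(e_{t-1})-\rho(e_t)$ is then a non-zero idempotent orthogonal to $\rho(e_t)$. Hence the rank drops at each of the $m$ steps.
\end{proof}

\begin{teo}\label{T:linear}
\mbox{}
\begin{itemize}
\item[$(i)$] If $\Gamma$ has disjoint cycles and the $\xi_{ij}$ are independent indeterminates over $\mathbb Z$, then $\rho_\xi$ is a faithful representation of $\M_\Gamma$.
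\item[$(ii)$] If $\Gamma$ is acyclic, then $\HK_\Gamma$ has a faithful representation by $n\times n$ matrices with non-negative integer entries, and none of smaller dimension over any field.
\item[$(iii)$] If $\Gamma$ is the oriented graph on $\{1,2,3,4\}$ with arrows
\[
1\to2,\quad 1\to3,\quad 2\to4,\quad 3\to4,\quad 4\to1,
\]
then $\HK_\Gamma$ has no faithful representation of dimension $4$ over any field.
\end{itemize}
\end{teo}
\begin{proof}
$(i)$ The polynomial $\det(I-X)$ has constant term $1$, so it is non-zero. If $\rho_\xi(u)=\rho_\xi(v)$, then $G(u)=G(v)$ by Lemma \ref{L:formula}. Hence $W(u)=W(v)$ by Lemma \ref{L:monomials}, and $u\equiv v$ by Theorem \ref{T:main}.

$(ii)$ There are finitely many walks, so $\HK_\Gamma$ is finite. For each pair of distinct elements, use $(i)$ to pick a non-zero entry of the difference of their matrices. The product of these polynomials is non-zero, so it does not vanish at some choice of positive integer weights, and this choice gives a faithful representation. For the lower bound, apply Lemma \ref{L:rank} to a topological ordering of all $n$ vertices.

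$(iii)$ By Lemma \ref{L:rank}, the idempotent $e=a_2a_3a_4$ would have rank at most $1$ in such a representation. The monoid $e\,\HK_\Gamma\,e$ would then be commutative. However, the two products of its elements $e\,a_1a_2a_4a_1\,e$ and $e\,a_1\,e$ are represented by the words
\[
234\;1241\;234\;1\;234\qquad\text{and}\qquad 234\;1\;234\;1241\;234.
\]
The walk $1241341$ is a quasi-subword of the former. It is not a quasi-subword of the latter, which has exactly three occurrences of $1$ and no $3$ between the last two. By Theorem \ref{T:main}, the products differ.
\end{proof}

\section{The number of states}\label{states}
In this section $\Gamma$ is acyclic, and $V=\{1,\dots,n\}$ is numbered so that $i\to j$ implies $i<j$. We set $h=\log_2|\HK_\Gamma|$, so that $h\geq1$. Since $\HK_\Gamma$ is finite, $q(\Gamma)$ is the minimum of $\max_i|S_i|$ over all faithful update systems on $\Gamma$.

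For the upper bound, we separate the elements of $\HK_\Gamma$ by several linear systems over a small field, and then glue these systems along the zero state. We use the Schwartz-Zippel lemma \cite{Sch}: a non-zero polynomial of total degree at most $d$ over a finite field $\Bbbk$ vanishes at a uniformly random point with probability at most $d/|\Bbbk|$.

\begin{prop}\label{P:upper}
One has $q(\Gamma)\leq 8n\lceil h\rceil$.
\end{prop}
\begin{proof}
Let $\Bbbk$ be a field whose order is a power of $2$ with $4n\leq|\Bbbk|<8n$, and let $m=\lceil h\rceil$.

Suppose that $u\not\equiv v$. By Theorem \ref{T:main} and Lemma \ref{L:monomials}, some entry of $G(u)-G(v)$ is a non-empty sum of distinct monomials in the weights, with coefficients $\pm1$. It is thus a non-zero polynomial over $\Bbbk$, of degree less than $n$. The matrix $I-X$ is unitriangular, hence invertible, for every $\xi\in\Bbbk^E$. By Lemma \ref{L:formula}, a uniformly random $\xi\in\Bbbk^E$ satisfies $\rho_\xi(u)=\rho_\xi(v)$ with probability less than $1/4$.

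Choose $\xi^{(1)},\dots,\xi^{(m)}\in\Bbbk^E$ independently at random. A given pair of distinct elements of $\HK_\Gamma$ is identified by all the $\rho_{\xi^{(t)}}$ with probability less than $4^{-m}$, and there are fewer than $4^h\leq4^m$ pairs. We may therefore fix a choice for which every pair is separated by some $\rho_{\xi^{(t)}}$.

Let $\iota_t\colon\Bbbk\to\Bbbk^m$ be the inclusion of the $t$th coordinate axis, and let every $S_i$ be the union of these $m$ axes. Then $|S_i|\leq m|\Bbbk|<8nm$. Define
\[
f_i\big((\iota_t(x_j))_{j:\,i\to j}\big)=\iota_t\Big(\sum_{j:\,i\to j}\xi^{(t)}_{ij}x_j\Big),\qquad 1\leq t\leq m,\quad x_j\in\Bbbk,
\]
and let $f_i$ be zero on tuples whose entries do not lie on a common axis. This is well defined: a tuple covered by two values of $t$ has no non-zero entries, and both formulas give zero.

Applying $\iota_t$ on every vertex embeds $\Bbbk^n$ in $S$ as an invariant subset, on which $\FF_w$ acts as $\rho_{\xi^{(t)}}(w)$. The system is therefore faithful.
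\end{proof}

The lower bound comes from schedules that force all information through a single vertex.

\begin{prop}\label{P:lower}
Let $\Sy$ be a faithful update system on $\Gamma$, and let $i,k\in V$. As $w$ ranges over $\Free(V)$, the set $W_{ik}(w)$ takes at most $|S_i|^{|S_k|}$ values.
\end{prop}
\begin{proof}
For $k\in V$, let $z_k$ be the word $12\cdots n$ with the letter $k$ omitted. The evolution $\FF_{z_k}$ updates the vertices other than $k$ in decreasing order. Thus the $k$th coordinate of $\FF_{z_k}\s$ is $s_k$, and for $j\neq k$ its $j$th coordinate is obtained by applying $f_j$ to coordinates of $\FF_{z_k}\s$ of larger index. By descending induction on $j$, all coordinates depend on $s_k$ only. Hence $\FF_{z_k}=\sigma_k\circ\pr_k$, where $\pr_k\colon S\to S_k$ is the projection and $\sigma_k\colon S_k\to S$ is a suitable map. Consequently,
\[
\FF_{z_iwz_k}=\sigma_i\circ(\pr_i\circ\,\FF_w\circ\sigma_k)\circ\pr_k .
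\]
The factor in parentheses is a map $S_k\to S_i$, so there are at most $|S_i|^{|S_k|}$ evolutions of this form. As $\Sy$ is faithful, each of them determines $W(z_iwz_k)$, by Theorem \ref{T:main}.

Finally, $W_{ik}(z_iwz_k)=W_{ik}(w)$. Indeed, a quasi-subword beginning with $i$ cannot use any letter of the prefix $z_i$, and one ending with $k$ cannot use any letter of the suffix $z_k$.
\end{proof}

\begin{cor}\label{C:lower}
Let $q=q(\Gamma)$. Then $q\log_2q\geq h/n^2$. If $\Gamma=\Gamma_n$ and $n\geq3$, then $q\log_2q\geq\log_2|\K_{n-2}|$.
\end{cor}
\begin{proof}
By Theorem \ref{T:main}, an element of $\HK_\Gamma$ is determined by the $n^2$ sets $W_{ik}$. Each takes at most $q^q$ values, so $2^h\leq q^{qn^2}$.

On $\Gamma_n$, every word $y$ in the letters $2,\dots,n-1$ satisfies
\[
W_{1n}(1\,y\,n)=\{1n\}\cup\{1Pn : P\in W(y)\}.
\]
By Theorem \ref{T:main}, applied to the subgraph induced on these letters, $W(y)$ takes exactly $|\K_{n-2}|$ values. Hence $|\K_{n-2}|\leq q^q$.
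\end{proof}

\begin{proof}[Proof of Theorem B]
D'Andrea and Stella \cite{DS1,DS2} proved that $2^{-n/2}\log_2|\K_n|$ has finite positive limits along even and along odd $n$. Thus there are $c_0,C_0>0$ such that
\[
c_02^{n/2}\leq\log_2|\K_n|\leq C_02^{n/2}\qquad\text{for all }n\geq1.
\]
Every walk of $\Gamma$ is a walk of $\Gamma_n$, so $|\HK_\Gamma|\leq|\K_n|$ by Theorem \ref{T:main}. Proposition \ref{P:upper} gives
\[
q(\Gamma)\leq16nh\leq16C_0\,n2^{n/2}.
\]
In particular, $\log_2q(\Gamma)\leq C_1n$ for an absolute constant $C_1$. Corollary \ref{C:lower} now yields
\[
q(\Gamma)\geq\frac{h}{C_1n^3},\qquad\text{and}\qquad q(\Gamma_n)\geq\frac{c_0\,2^{n/2}}{2C_1n}\quad\text{for }n\geq3.
\]
The values $n=1,2$ are covered by decreasing the constant $c$.
\end{proof}

\section{Conclusions and further developments}\label{conclude}
The relations that a directed graph imposes on its update systems are generated by those involving at most two vertices, and they are detected by walks. In the acyclic case, the number of states needed to avoid all further relations is $\log_2|\HK_\Gamma|$, up to a factor polynomial in $n$. Our two bounds on $q(\Gamma_n)$ differ by a factor of order $n^2$, and we do not know the exact order of growth. It would also be interesting to replace the random weights in Proposition \ref{P:upper} with explicit ones, and to decide whether every $\M_\Gamma$ has a faithful representation of some finite dimension.

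A second conjecture in \cite{CD} states that the system $\Sy_n^\star$ built there, with the empty word $\star$ as marked state on each vertex, is initial among pointed update systems on $\Gamma_n$. Morphisms are not specified in \cite{CD}. If they are taken to be families of maps $\varphi_i\colon S_i\to S_i'$ that preserve the marked states and intertwine the vertex functions, then the conjecture fails for $n\geq3$. Indeed, in $\Sy_n^\star$ the function $f_n$ is constantly $a_n$, and
\[
f_{n-2}(a_{n-1}a_n,\star)=a_{n-2}a_{n-1}a_n=f_{n-2}(a_{n-1}a_n,a_n).
\]
A morphism to $(\Wa^n_{\Gamma_n},\oo)$ would have $\varphi_n(\star)=\emptyset$ and $\varphi_n(a_n)=\{n\}$. But in the walk system $f_{n-2}(s,\emptyset)\neq f_{n-2}(s,\{n\})$ for every $s$, as only the latter contains the walk formed by the arrow $n-2\to n$.

The obstruction is the pair $(a_{n-1}a_n,\star)$, which cannot be reached from the marked state. If one only asks for maps between orbits, the walk system has the expected property on every acyclic graph. By Theorem \ref{T:main} and \eqref{E:orbit}, for any system state $\s$ of any update system on $\Gamma$, the assignment $\FF_w\oo\mapsto\FF_w\s$ is well defined on the orbit of $\oo$ in $\Wa_\Gamma^n$. It is the only map on this orbit that sends $\oo$ to $\s$ and commutes with the local functions.

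\begin{thebibliography}{AVZ15}

\bibitem[AU72]{AU}
A.~V. Aho and J.~D. Ullman, \emph{Optimization of straight line programs}, SIAM J. Comput. \textbf{1} (1972), 1--19.

\bibitem[AD20]{AD}
R.~Aragona and A.~D'Andrea, \emph{Normal form in Hecke-Kiselman monoids associated with simple oriented graphs}, Algebra Discrete Math. \textbf{30} (2020); arXiv:1904.10745.

\bibitem[AVZ15]{AVZ}
D.~N. Ashikhmin, M.~V. Volkov, and W.~T. Zhang, \emph{The finite basis problem for Kiselman monoids}, Demonstr. Math. \textbf{48} (2015); arXiv:1411.0223.

\bibitem[CD15]{CD}
E.~Collina and A.~D'Andrea, \emph{A graph-dynamical interpretation of Kiselman's semigroups}, J. Algebraic Combin. \textbf{41} (2015), 1115--1132; arXiv:1311.3460.

\bibitem[DS23]{DS1}
A.~D'Andrea and S.~Stella, \emph{The cardinality of Kiselman's semigroups grows double-exponentially}, arXiv:2303.13149.

\bibitem[DS26]{DS2}
A.~D'Andrea and S.~Stella, \emph{Cardinalities of Kiselman monoids and their parity asymptotics}, arXiv:2610.14331.

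\bibitem[For12]{For}
L.~Forsberg, \emph{Effective representations of Hecke-Kiselman monoids of type $A_n$}, arXiv:1205.0676.

\bibitem[GM11]{GM}
O.~Ganyushkin and V.~Mazorchuk, \emph{On Kiselman quotients of 0-Hecke monoids}, Int. Electron. J. Algebra \textbf{10} (2011), 174--191.

\bibitem[KM09]{KM}
G.~Kudryavtseva and V.~Mazorchuk, \emph{On Kiselman's semigroup}, Yokohama Math. J. \textbf{55} (2009), 21--46.

\bibitem[MO18]{MO}
A.~M\k{e}cel and J.~Okni\'nski, \emph{Gr\"obner basis and the automaton property of Hecke-Kiselman algebras}, arXiv:1811.09060.

\bibitem[MR08]{MR}
H.~S. Mortveit and C.~M. Reidys, \emph{An introduction to sequential dynamical systems}, Universitext, Springer, New York, 2008.

\bibitem[Sch80]{Sch}
J.~T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM \textbf{27} (1980), 701--717.

\bibitem[Sim75]{Sim}
I.~Simon, \emph{Piecewise testable events}, Automata Theory and Formal Languages, Lecture Notes in Comput. Sci. \textbf{33}, Springer, 1975, 214--222.

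\end{thebibliography}
\end{document}
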